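\documentclass{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\begin{document}
\title{Cohomology of matching rules by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kalugin, the continuous hull of a quasiperiodic pattern with polyhedral atomic surfaces and matching rules has the cohomology ring of a torus $T^N$ with finitely many thickened affine tori of codimension two removed. A short proof is given. Small convex wedges provide covers of the hull and of open subsets of $T^N$ which have the same nerves. The flow of a vector field, patched together from constant ones, then shows that the thickness of the tori eventually ceases to matter. The only topological tool is the nerve theorem for convex sets.
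\end{abstract}

\section{Introduction}

The patterns which are locally indistinguishable from a given quasicrystal form a compact space, its continuous hull. The cohomology of this space supplies discrete invariants of the structure, but the space itself is locally a product of a disk and a Cantor set, and is awkward to compute with. Kalugin \cite{kal} discovered that in the presence of matching rules it can be replaced by the complement of an arrangement of thickened subtori in a torus. The purpose of this paper is to give a simpler proof of his theorem.

The proof in \cite{kal} removes from the torus a growing family of obstacles, completes each complement in its inner metric, and identifies the hull with the inverse limit of the completions. Regular neighborhoods, a Lipschitz extension lemma and two constructions of piecewise-linear collapses then show that neither the completion nor the further growth of a large obstacle changes the homotopy type. G\"ahler, Hunton and Kellendonk \cite{ghk} recognized the result as a shape equivalence. They also obtained the associated exact sequence of cohomology groups in another way, from the description of these groups by group homology in \cite{fhk}.

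We keep Kalugin's obstacles and his plan of first passing to a limit and then showing that the limit is attained. Both steps are carried out differently. The first rests on the convexity of intersections of wedges, the second on the convexity of a system of linear inequalities. The completed complements are never introduced, and no triangulation or collapse is needed.

Let us fix the setting, which is that of \cite{kal}. The space $\R^N$ is the direct sum of the physical space $E_\parallel$, of dimension $d$, and a space $E_\bot$. It carries a scalar product for which the two are orthogonal. A subspace is {\em rational} if it is spanned by vectors of $\Z^N$. No proper rational subspace contains $E_\parallel$, so every {\em cut} $p+E_\parallel$ is dense in $T^N=\R^N/\Z^N$. The {\em atomic surface} $S\subset T^N$ is the image of finitely many compact $(N-d)$-dimensional polytopes parallel to $E_\bot$. The lattice $\Z^N$ is the full group of its periods, that is, no nonzero translation of $T^N$ preserves $S$.

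The interior and the boundary of $S$ are taken in the direction of $E_\bot$. Thus $\partial S$ is a finite union of convex faces $F_i$, $i\in I$, of dimension $N-d-1$, with unit normals $k_i\in E_\bot$. The $k_i$ span $E_\bot$, since a translation along $E_\bot$ parallel to all faces preserves $S$.

A point $p\in T^N$ defines the pattern
$$
P(p)=\{x\in E_\parallel : p+x\in S\}.
$$
Let $NS$ be the set of {\em nonsingular} points, whose cuts miss $\partial S$. It is dense in $T^N$. The hull $MP$ is the completion of $P(NS)$ in the metric of approximate match \cite{fhk,kal}. Equivalently, it is the closure of $P(NS)$ in the compact metrizable space of closed subsets of $E_\parallel$. In that space $P_m\to P$ means that each point of $P$ is a limit of points of $P_m$, while each other point has a neighborhood which $P_m$ eventually misses. We use \v Cech cohomology for $MP$ and singular cohomology for open subsets of $T^N$, with coefficients in any commutative ring.

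\section{Obstacles and singular cuts}

Matching rules require the crossings of a cut with a face to line up along a hyperplane, and this constrains the orientation of the face. Kalugin takes the constraint from the work of Katz and Gratias, and matching rules enter his proof only through it \cite[section 2, formula (4)]{kal}. It supplies the tori of the theorem, and it is our standing assumption as well:
\begin{itemize}
\item[(H1)] For each $i\in I$ there is a unit vector $n_i\in E_\parallel$ such that $V_i=\{n_i,k_i\}^\bot$ is rational.
\end{itemize}
To see its meaning, suppose that the crossings of some cut with $F_i$ are relatively dense in a hyperplane of the cut with normal $n_i$, and affinely span $F_i$. Two crossings give a lattice vector $x-y$, where $x$ is their difference in the cut and $y$ their difference in $F_i$. As $y$ is bounded, the span of these lattice vectors contains $E_\parallel\cap n_i^\bot$. It then contains every $y$ too, so it equals $V_i$.

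Let $T_i$ be the affine torus of codimension two which contains $F_i$ and is parallel to $V_i$. The thickened tori and their arrangement are
$$
t_{r,i}=T_i+[-r,r]\,n_i,\qquad A_r=\bigcup_{i\in I}t_{r,i}.
$$
For large $r$ the set $A_r$ is the obstacle $Y_r$ of \cite{kal}, and the arrangement $A$ constructed there is one of these sets. An {\em undulating cut} is the graph of a smooth map $f:E_\parallel\to E_\bot$. The pattern {\em admits matching rules} if, for all large $r$, every undulating cut avoiding $A_r$ can be deformed through such cuts to one with constant $f$.

By (H1), the preimage of $t_{r,i}$ in $\R^N$ is the locally finite union of the closed {\em sheets}
\begin{equation}\label{sheet}
\{z : k_i\cdot z=h,\ |n_i\cdot z-a|\le r\},
\end{equation}
where $(a,h)$ runs over a translate of a lattice in $\R^2$. Different pairs have different $h$, for otherwise the hyperplane $k_i^\bot\supset E_\parallel$ would be rational.

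Let $I(p)$ be the set of those $i$ for which the cut through $p$ meets $T_i$. For $i\in I(p)$ there is thus a unique number $s_i(p)$ with $p\in T_i+s_i(p)\,n_i$. The set $t_{r,i}$ is given by $|s_i|\le r$, and $s_i$ is continuous on it, being equal to $n_i\cdot z-a$ on the sheet (\ref{sheet}). If $i\in I(p)$ and $k_i\cdot v=0$, then $i\in I(p+v)$ and
\begin{equation}\label{shift}
s_i(p+v)=s_i(p)+n_i\cdot v .
\end{equation}

Put $\Lambda=\{\xi\in\R^N:\xi\cdot\Z^N\subset\Q\}$, and call a subspace spanned by vectors of $\Lambda$ a {\em $\Lambda$-subspace}. These are the orthogonal complements of rational subspaces, and they are closed under sums and intersections. We have $E_\bot\cap\Lambda=0$, and (H1) says that the plane $M_i=\R n_i+\R k_i$ is a $\Lambda$-subspace. Call the index $i$ {\em irrational} if $\R n_i\cap\Lambda=0$. Apart from (H1), all that we need from the matching rules is the following consequence, derived in the Appendix:
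\begin{itemize}
\item[(H2)] All indices are irrational.
\end{itemize}
In the usual settings (H2) is immediate and the Appendix can be skipped. It holds if $E_\bot$ is dense in $T^N$, because $n_i^\bot\supset E_\bot$. It also holds if the scalar product is the standard one, because then $k_i$ would have a rational direction whenever $n_i$ does. We assume (H1) and (H2) until the end of section 3.

A $\Lambda$-subspace meets $M_i$ in a $\Lambda$-subspace, and for irrational $i$ neither $\R n_i$ nor $\R k_i$ is one. Hence for irrational $i$
\begin{equation}\label{span}
\mbox{a $\Lambda$-subspace containing $n_i$ or $k_i$ contains $M_i$.}
\end{equation}
Write $M_K=\sum_{l\in K}M_l$. If the indices in $K$ are irrational and the $k_l$, $l\in K$, are linearly independent, then this sum is direct. Indeed, a relation among the $n_l$ would put some $n_l$, and by (\ref{span}) also $k_l$, in $M_{K\backslash\{l\}}$. In such a direct sum the components of a vector of $\Lambda$ belong to $\Lambda$.

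\begin{lem}\label{dense}
A cut which meets $T_i$ meets $F_i$ in a dense subset of $F_i$. In particular, $p\in NS$ if and only if $I(p)$ is empty.
\end{lem}
\begin{proof}
Extend $k_i$ to a basis $(k_l)_{l\in K}$ of $E_\bot$. A vector $\xi\in\Lambda$ orthogonal to $E_\parallel\cap V_i$ lies in $E_\bot+\R n_i\subset M_K$. Its components with $l\ne i$ lie in $\R k_l\cap\Lambda=0$, so $\xi$ is orthogonal to $V_i$. By Kronecker's theorem the cut therefore meets $T_i$ in a dense subset of $T_i$. If $O$ is a nonempty open subset of the relative interior of $F_i$, then $O+(E_\parallel\cap V_i)$ is open in $T_i$. The cut meets this set, and hence meets $O$.
\end{proof}

The next lemma says that each cut has a center, close to all of its singular hyperplanes. It replaces an observation made without proof in the Appendix of \cite{kal}.

\begin{lem}\label{center}
There is $r_0>0$ such that every cut contains a point $c$ with $|s_j(c)|<r_0$ for all $j\in I(c)$.
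\end{lem}
\begin{proof}
Choose $c$ on the cut so that $K=\{l: c\in T_l\}$ is as large as possible, and let $j\in I(c)$. Then $n_j$ is a linear combination of the $n_l$, $l\in K$. Otherwise, by (\ref{shift}), we could move $c$ within the cut, orthogonally to these $n_l$, until it reached $T_j$ as well. So $M_j\subset M_K$ by (\ref{span}).

The set $\bigcap_{l\in K}T_l$ (all of $T^N$ if $K$ is empty) has finitely many components. Each is an affine torus parallel to $M_K^\bot\subset V_j$, so $s_j$ is constant on the component containing $c$. There are finitely many choices of $K$, of the component and of $j$, hence finitely many possible values of $s_j(c)$.
\end{proof}

\section{Cohomology rings of the hull and of $T^N\backslash A_r$}

We first describe the points of $MP$ by wedges in the torus. A comparison of nerves then expresses the cohomology of $MP$ as a limit over $r$, and a flow shows that the limit is attained for $r>r_0$.

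The hyperplanes $k_i^\bot$, $i\in I(p)$, divide $\R^N$ into finitely many open convex cones, the {\em chambers} at $p$. For $p\in NS$ the only chamber is $\R^N$. A {\em wedge} is a subset of $T^N$ of the form
$$
Q_\epsilon(p,C)=p+\{v\in C:|v|<\epsilon\},
$$
where $C$ is a chamber at $p$. We always take $4\epsilon$ smaller than the length of every nonzero lattice vector, so that a nonempty intersection of finitely many wedges lifts homeomorphically to a convex set. A sequence {\em tends to} $(p,C)$ if it eventually stays in each $Q_\epsilon(p,C)$.

The following description of the hull is well known for model sets; see \cite{sch} for the torus parametrization and \cite{fhk}, \cite[Theorem 8.1]{auj} for its fibers. We include a proof.

\begin{lem}\label{hull}
There is a bijection $(p,C)\mapsto P(p,C)$ onto $MP$ such that, for $p_m\in NS$, one has $P(p_m)\to P(p,C)$ if and only if $p_m$ tends to $(p,C)$.
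\end{lem}
\begin{proof}
Let $x\in E_\parallel$. Near $p+x$ the set $S$ lies in $p+x+E_\bot$, and $\partial S$ lies in the hyperplanes $p+x+k_i^\bot$, $i\in I(p)$. So $S$ contains either all or none of the points $p+x+y$ with $y\in C\cap E_\bot$ small. Let $P(p,C)$ be the set of those $x$ for which it contains all of them.

Suppose $p_m=p+v_m$ with $v_m\in C$ and $v_m\to0$. For large $m$, the part of $P(p_m)$ in a fixed small neighborhood of $x$ is $\{x-v_m^\parallel\}$ if $x\in P(p,C)$, and is empty otherwise. This proves the ``if'' part, and shows that $P(p,C)\in MP$. By compactness of $T^N$ and (\ref{shift}), every sequence in $NS$ has a subsequence tending to some pair. This gives surjectivity, and it reduces the ``only if'' part to injectivity.

Let $P(p,C)=P(p',C')$. If $p+x$ is an interior point of $S$, then $x$ belongs to this pattern, so $p'+x\in S$. Such points $p+x$ are dense in $S$, whence $S+(p'-p)\subset S$. By symmetry equality holds, and so $p=p'$. Now let $i\in I(p)$. Near the points of a nonempty open subset of $F_i$, the surface $S$ is a half-space bounded by $F_i$. By Lemma \ref{dense} one of these points has the form $p+x$. Whether $x$ belongs to $P(p,C)$ determines the sign of $k_i$ on $C$. Hence $C=C'$.
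\end{proof}

We use the nerve theorem in the following form \cite[section 4G]{hat}. If all nonempty intersections of members of a finite open cover of a metrizable space are contractible, then the map to the nerve given by a subordinate partition of unity is a homotopy equivalence.

\begin{prop}\label{limit}
There is a ring isomorphism $\check H^*(MP)\cong\displaystyle\lim_{\longrightarrow}H^*(T^N\backslash A_r)$, where the limit is taken over the restriction maps as $r\to\infty$.
\end{prop}
\begin{proof}
To an open set $Q\subset T^N$ assign the open set
$$
\widehat Q=MP\,\backslash\,\overline{P(NS\backslash Q)} .
$$
By Lemma \ref{hull},
\begin{equation}\label{hat}
P(p,C)\in\widehat Q\quad\Longleftrightarrow\quad NS\cap Q_\epsilon(p,C)\subset Q\ \mbox{ for some }\epsilon .
\end{equation}
Thus $Q\mapsto\widehat Q$ preserves inclusions and finite intersections, and $\widehat Q$ is empty exactly when $Q$ is. Consequently {\em a finite family of sets $Q$ has the same nerve as the family of the sets $\widehat Q$.} For $Q=Q_\epsilon(p,C)$ the set $\widehat Q$ contains $P(p,C)$. It lies in the closure of $P(NS\cap Q)$, so by Lemma \ref{hull} its diameter tends to zero with $\epsilon$.

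Starting from $r_1=1$, we construct numbers $r_m\to\infty$ and finite families ${\cal Q}_m$ of wedges such that the sets $\widehat Q$, $Q\in{\cal Q}_m$, cover $MP$. Given $r_m$, choose for each pair $(p,C)$ a wedge $Q=Q_\epsilon(p,C)$ so small that
\begin{itemize}
\item[(a)] $\widehat Q$ has diameter less than $1/m$;
\item[(b)] $Q$ misses $A_{r_m}$;
\item[(c)] $Q$ lies in a member of ${\cal Q}_{m-1}$, if $m>1$.
\end{itemize}
Condition (b) can be met because, by (\ref{sheet}), near $p$ the set $A_{r_m}$ lies in the hyperplanes $p+k_i^\bot$, $i\in I(p)$. Condition (c) can be met by (\ref{hat}), since $NS$ is dense and a wedge is the interior of its closure.

Let $Q'=Q_{\epsilon/2}(p,C)$. Select finitely many pairs for which the sets $\widehat{Q'}$ cover $MP$. Let ${\cal Q}_m$ consist of the corresponding wedges $Q$, and let $W_m$ be their union. The selected wedges $Q'$ cover $NS$, so their closures cover $T^N$. A point of $\overline{Q'}\backslash Q$ has the form $p+v$ with $|v|<\epsilon$ and $k_i\cdot v=0$ for some $i\in I(p)$. By (\ref{shift}) it satisfies $|s_i|\le|s_i(p)|+\epsilon$. Hence there is $r_{m+1}>r_m+1$ with
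\begin{equation}\label{sandwich}
T^N\backslash A_{r_{m+1}}\subset W_m\subset T^N\backslash A_{r_m}.
\end{equation}

Let ${\cal N}_m$ be the nerve of ${\cal Q}_m$. The inclusions (c) give simplicial maps ${\cal N}_{m+1}\to{\cal N}_m$. We claim that
$$
\check H^*(MP)\cong\lim_{\longrightarrow}H^*({\cal N}_m)\cong\lim_{\longrightarrow}H^*(W_m)\cong\lim_{\longrightarrow}H^*(T^N\backslash A_r).
$$
The first isomorphism is the definition of \v Cech cohomology, since by (a) our covers of the compact space $MP$ are cofinal. The second comes from the homotopy equivalences $W_m\to{\cal N}_m$ of the nerve theorem. These are compatible: the two resulting maps $W_{m+1}\to{\cal N}_m$ send each point into the simplex spanned by the wedges containing it, so they are linearly homotopic. The third follows from (\ref{sandwich}). All three are induced by continuous maps and so preserve products.
\end{proof}

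It remains to see that the limit is attained. The idea is to push each point away from the center of its cut.

\begin{prop}\label{flow}
For $r'>r>r_0$ the inclusion $T^N\backslash A_{r'}\subset T^N\backslash A_r$ is a homotopy equivalence.
\end{prop}
\begin{proof}
There is a smooth vector field $u:T^N\to E_\parallel$ such that
\begin{equation}\label{field}
|n_i\cdot u(q)-s_i(q)|<r_0\qquad\mbox{for all $i\in I$ and $q\in t_{r',i}$.}
\end{equation}
Indeed, write a given point as $p=c+x$, with $c$ as in Lemma \ref{center} and $x\in E_\parallel$. By (\ref{shift}) the constant field $x$ satisfies (\ref{field}) at $q=p$. It does so near $p$ too, because $t_{r',i}$ is closed and $s_i$ is continuous on it. The condition (\ref{field}) is convex in $u(q)$, so a smooth partition of unity combines these constant fields into the required one.

The flow $\phi_t$ of $u$ preserves each cut, and $\dot s_i=n_i\cdot u$ along its trajectories. By (\ref{field}), $|s_i|$ increases at a rate greater than $r-r_0$ whenever $r\le|s_i|\le r'$. Therefore $\phi_t$, for $t\ge0$, maps each of the two complements into itself. For $\tau=(r'-r)/(r-r_0)$ the map $\phi_\tau$ sends $T^N\backslash A_r$ into $T^N\backslash A_{r'}$. It is a homotopy inverse of the inclusion, both homotopies being $\phi_t$, $0\le t\le\tau$.
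\end{proof}

Propositions \ref{limit} and \ref{flow} together give Kalugin's theorem.

\begin{thm}
Consider a pattern with a polyhedral atomic surface whose faces are oriented as in {\rm (H1)}. Suppose that it admits matching rules or, more generally, that {\rm (H2)} holds. Then for every $r>r_0$ there is an isomorphism of graded rings
$$
\check H^*(MP)\cong H^*(T^N\backslash A_r),
$$
where $A_r$ is a finite arrangement of thickened affine tori of codimension two.
\end{thm}

\section{Summary and discussion}

The hull and the complements of the obstacles have been compared through covers with a common nerve. The wedges are chosen to avoid the obstacles, so the way in which the edges of different thickened tori meet never has to be examined. In the second step the same edges impose only the linear inequalities (\ref{field}). This is why the piecewise-linear topology of \cite{kal} can be dispensed with.

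All comparisons were made by continuous maps and homotopies. The proof therefore applies equally to $K$-theory, an extension pointed out in \cite{kal}. It also covers patterns which satisfy (H1) and (H2) without having matching rules, such as the undecorated Ammann--Beenker tiling treated there.

The condition (H2) is not stated in \cite{kal}, but Lemma \ref{center} does not follow from (H1) alone. In $\R^5$ with coordinates $(x_1,x_2,y_1,y_2,y_3)$, take $E_\bot=\{x_1=x_2=0\}$, $S=\{0\}\times[0,1/2]^3$ and
$$
E_\parallel=\{(x_1,\,x_2,\,\alpha_1x_1,\,\alpha_2x_2,\,\alpha_3(x_1+x_2))\},
$$
with $1,\alpha_1,\alpha_2,\alpha_3$ rationally independent. For an integer $m$, the cut through $(0,0,0,0,-m\alpha_3)$ meets the tori of the three faces $y_j=0$ along the lines $x_1=0$, $x_2=0$ and $x_1+x_2=m$. These bound arbitrarily large triangles. The example does not contradict Kalugin's theorem, since by the Appendix it has no matching rules.

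\section{Appendix}

Here we show that matching rules imply (H2), assuming only (H1). This is needed only when $E_\bot$ lies in a rational hyperplane and the scalar product is not the standard one.

For large $r$, every square of side $2r$ contains one of the points $(a,h)$ of (\ref{sheet}). During a deformation of undulating cuts avoiding $A_r$, each number $k_i\cdot f(x)$ is then trapped between two sheets and changes by at most $2r$. So matching rules force $f$ to be bounded. Suppose now that the set $J$ of indices which are not irrational is nonempty. We construct, for every $r$, an unbounded $f$ whose graph avoids $A_r$.

For $j\in J$ rescale $n_j$ and $k_j$ so that $n_j$ and $\xi_j=k_j+\alpha_jn_j$ lie in $\Lambda$ for some real $\alpha_j$. Since $k_j\notin\Lambda$, the number $\alpha_j$ is irrational. Let $G$ be the $\Lambda$-subspace spanned by these $n_j$. By (\ref{span}) and the remark following it, $M_{I\backslash J}$ is a direct sum of planes $M_l$ with $l$ irrational. A vector of $\Lambda\cap G\cap M_{I\backslash J}$ has its components in $\R n_l\cap\Lambda=0$, so $G\cap M_{I\backslash J}=0$. The $\Lambda$-subspace $M_J\cap M_{I\backslash J}$ therefore has zero projection to $E_\parallel$, and hence is zero.

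It follows that each linear relation among the $k_i$ splits into one within $J$ and one within $I\backslash J$. A relation $\sum_Jc_jk_j=0$ is equivalent to $\sum_Jc_j\xi_j\in G$, so the relations within $J$ are spanned by those with rational coefficients.

Choose a $\Q$-linear map $\theta:\R\to\R$ with $\theta(1)=0$ and $\theta(\alpha_j)\neq0$ for some $j$. By the preceding paragraph the equations
$$
k_j\cdot\delta(z)=\theta(k_j\cdot z)\quad(j\in J),\qquad k_i\cdot\delta(z)=0\quad(i\notin J)
$$
are consistent. They define an additive, discontinuous map $\delta:\R^N\to E_\bot$, and $k_i\cdot\delta$ is constant on each sheet with index $i$. Let $L$ be the $\R$-linear map which agrees with $\delta$ on $\Z^N$. Then $k_j\cdot Lz=-\theta(\alpha_j)\,n_j\cdot z$ for $j\in J$, and $k_i\cdot Lz=0$ for $i\notin J$. So $L$ vanishes on $E_\bot$ but not on $E_\parallel$.

We now smooth $\delta$. Cover $\R^N$ by a locally finite $\Z^N$-periodic family of open balls, each so small that every sheet meeting it contains its center $z_\nu$. Let $\psi_\nu$ be a subordinate smooth partition of unity, permuted by $\Z^N$, and put
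$$
w(z)=\sum_\nu\psi_\nu(z)\,\delta(z_\nu).
$$
Then $k_i\cdot w$ is still constant on each sheet with index $i$. Moreover $w-L$ is periodic, so $w$ has a bounded derivative.

Fix a small $\eta>0$. On the sheets with index $i$ the function $k_i\cdot(z+\eta w(z))$ takes only countably many values. Choose $y_0\in E_\bot$ so that $k_i\cdot y_0$ avoids them for every $i$. By the contraction principle and the implicit function theorem, the equation
$$
f(x)+\eta\,w(x+f(x))=y_0
$$
defines a smooth map $f:E_\parallel\to E_\bot$. By the choice of $y_0$ its graph meets no sheet. Finally, $f(x)+\eta Lx$ is bounded, so $f$ is unbounded, and the pattern does not admit matching rules.

\section*{References}
\begin{thebibliography}{9}
\bibitem{kal} Kalugin P 2005 Cohomology of matching rules {\it J. Phys. A: Math. Gen.} {\bf 38} 3115 (arXiv:math-ph/0407076)
\bibitem{ghk} G\"ahler F, Hunton J and Kellendonk J 2013 Integral cohomology of rational projection method patterns {\it Algebr. Geom. Topol.} {\bf 13} 1661--1708
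\bibitem{fhk} Forrest A, Hunton J and Kellendonk J 2002 Topological invariants for projection method patterns {\it Mem. Amer. Math. Soc.} {\bf 159} no 758
\bibitem{sch} Schlottmann M 2000 Generalized model sets and dynamical systems {\it Directions in Mathematical Quasicrystals} ed M Baake and R V Moody (Providence, RI: AMS) pp 143--159
\bibitem{auj} Aujogue J-B 2013 Ellis enveloping semigroup for almost canonical model sets of an Euclidean space (arXiv:1305.0879)
\bibitem{hat} Hatcher A 2002 {\it Algebraic Topology} (Cambridge: Cambridge University Press)
\end{thebibliography}
\end{document}
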